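\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cJ}{\mathscr{J}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\la}{\lambda}

\begin{document}

\title[Poisson stochastic integrals by stopping]{Moment bounds for Poisson
stochastic integrals in Banach spaces by stopping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the upper and lower $L^p$-bounds of Dirksen, Maas and
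van Neerven for Poisson stochastic integrals in Banach spaces with martingale
type or cotype. Each of the four estimates is obtained from the definition of
martingale (co)type with one stopping time.
\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with the moments of the martingale
\[
M_t=\int_{(0,t]\times J}\phi\dd\tilde N ,
\]
where $\tilde N$ is a compensated Poisson random measure on $\R_+\times J$ and
the simple, adapted process $\phi$ has its values in a Banach space $X$. If $X$
has martingale type $s\in(1,2]$, then the $s$-th moment of $M_\infty$ is
controlled by $\E\|\phi\|_{L^s(\R_+\times J;X)}^s$, almost by definition. The
problem is to pass from $s$ to other exponents.

Dirksen, Maas and van Neerven \cite[Theorems 2.11 and 2.13]{DMN} solved it as
follows. Put $\cD^p_{q,X}=L^p(\Omega;L^q(\R_+\times J;X))$. Under martingale
type $s$,
\[
\Big(\E\sup_{t>0}\|M_t\|^p\Big)^{\frac1p}\lesssim_{p,s,X}
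\begin{cases}
\|\phi\|_{\cD^p_{s,X}\cap\cD^p_{p,X}}, & s\le p<\infty,\\
\|\phi\|_{\cD^p_{s,X}+\cD^p_{p,X}}, & 1<p\le s,
\end{cases}
\]
and under martingale cotype $s\in[2,\infty)$ the reverse estimates hold. Their
proof combines Pisier's extrapolation theorem, the Burkholder--Rosenthal
inequalities, the dual Doob inequality and its reverse, Stein's inequality, and
a duality argument. Zhu, Brze\'zniak and Liu \cite{ZBL} later gave another
approach to upper bounds, through the Davis decomposition, Pisier's renorming
theorem and an It\^o formula in Banach spaces.

Our aim is to prove both theorems, for all exponents, without any of these
tools. The only martingale inequality that we quote is Doob's. For $p>s$ we stop
once and integrate over the stopping level. For $p<s$ there is a further
obstacle: the norm of $\cD^p_{s,X}+\cD^p_{p,X}$ is an infimum over
decompositions $\phi=\phi_1+\phi_2$ which need not be adapted, so that $\phi_1$
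and $\phi_2$ cannot be integrated. We never integrate them. Instead we work with
\begin{equation}\label{eq:Theta}
\psi(x)=\min\{x,x^s\},\qquad
\Theta(\phi)=\min\Big\{1,\int_{\R_+\times J}\psi(\|\phi\|)\dd t\dd\nu\Big\},
\end{equation}
where $\dd t\dd\nu$ is the intensity of $N$. With $M^*=\sup_t\|M_t\|$, a
stopping time gives
\[
\P(M^*>2)\lesssim\E\Theta(\phi)\quad\text{(type)},\qquad
\E\Theta(\phi)\lesssim\E\psi(M^*)\quad\text{(cotype)}.
\]
Replacing $\phi$ by $\phi/\la$ and integrating against $\la^{p-1}\dd\la$ turns
these two inequalities into the desired ones, because the integral of
$\E\Theta(\phi/\la)$ is equivalent to the $p$-th power of the sum norm
(Lemma~\ref{lem:sum}).

The stopping techniques are classical. They come from Burkholder and Gundy
\cite{BG,Bur}, Garsia \cite{Gar} and Lenglart \cite{Len}; see \cite{LLP} for a
unified account. The function $\min\{x,x^2\}$ appears in the first moment
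estimates of Klass \cite{Kla} and of Marcus and Rosi\'nski \cite{MaRo}, and
related modulars describe stochastic integrability in \cite{KW}. What we have
not seen elsewhere is the use of $\Theta$ to reach the sum norm directly, from
above and from below. More specific credits follow each theorem.

\section{The Poisson stochastic integral}

Let $(J,\cJ,\nu)$ be a $\sigma$-finite measure space and let $N$ be a Poisson
random measure on $\R_+\times J$ with intensity $\mu=\mathrm{d}t\times\nu$,
defined on a probability space $(\Omega,\cF,\P)$. We put $\tilde N=N-\mu$ and
denote by $(\cF_t)_{t\ge0}$ the filtration generated by $N$ and the null sets.
An integral without a domain is taken over $\R_+\times J$. The notation
$a\lesssim b$ means $a\le Cb$, with $C$ depending only on $p$, $s$ and the
martingale type or cotype constant of $X$.

\begin{definition}
A \emph{simple, adapted process} in a Banach space $X$ is a finite sum
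\[
\phi=\sum_{i,j}y_{ij}\one_{(t_i,t_{i+1}]\times A_j},
\]
where $0=t_1<\dots<t_{l+1}<\infty$, the sets $A_j\in\cJ$ are disjoint and of
finite measure, and $y_{ij}$ is a bounded $\cF_{t_i}$-measurable random variable
with values in a finite-dimensional subspace of $X$. Its \emph{stochastic
integral} is the martingale
\[
I_t(\phi)=\int_{(0,t]\times J}\phi\dd\tilde N
=\sum_{i,j}y_{ij}\tilde N\big((t_i\wedge t,t_{i+1}\wedge t]\times A_j\big).
\]
\end{definition}

For $B\in\cJ$ the process $\phi\one_B$ is again simple and adapted, and the
integral of $\phi$ over $(0,t]\times B$ is $I_t(\phi\one_B)$.

We shall have to stop and truncate $\phi$, so we enlarge the class of integrands
a little. Call $H$ \emph{admissible} if it is a finite sum
$H(t,z)=\sum_jh_j(t)\one_{A_j}(z)$, with $A_j$ as above and $h_j$ bounded
predictable processes which take values in a finite-dimensional subspace of $X$
and vanish after some fixed time $T$. The processes $N^j_t=N((0,t]\times A_j)$
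are independent Poisson processes, and $\int H\dd N=\sum_j\int h_j\dd N^j$ is a
finite sum. Thus we may define, path by path,
\[
I_t(H)=\int_{(0,t]\times J}H\dd N-\int_{(0,t]\times J}H\dd\mu,
\qquad I^*(H)=\sup_{t>0}\|I_t(H)\|.
\]
Clearly
\begin{equation}\label{eq:pathwise}
I^*(H)\le\int\|H\|\dd(N+\mu),
\end{equation}
and the right-hand side has moments of all orders. Almost surely the $N^j$ have
no common jumps, so the jumps of $t\mapsto I_t(H)$ are exactly the values
$h_j(t)$ at the jump times of $N^j$. In particular,
\begin{equation}\label{eq:jumps}
\int\|H\|^r\dd N=\sum_{t>0}\|\Delta I_t(H)\|^r\qquad(r>0).
\end{equation}

Every stopping time $\tau$ below is the first time at which an adapted
right-continuous process exceeds some level, with $\inf\emptyset=\infty$. Then
$\one_{(0,\tau]}$ is adapted and left-continuous, hence predictable. So
$H\one_{(0,\tau]}$ is admissible if $H$ is, and
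$I_t(H\one_{(0,\tau]})=I_{t\wedge\tau}(H)$. The processes
$H\one_{(\tau,\infty)}$, $H\one_{\{\|H\|\le1\}}$ and $\|H\|^r$ are admissible as
well.

\subsection{Two lemmas}

\begin{definition}
A Banach space $X$ has \emph{martingale type} $s\in(1,2]$ if there is a constant
$C$ such that
\[
\E\Big\|\sum_kd_k\Big\|^s\le C\sum_k\E\|d_k\|^s
\]
for all finite martingale difference sequences $(d_k)$ in $L^s(\Omega;X)$. It
has \emph{martingale cotype} $s\in[2,\infty)$ if, for the same sequences,
$\sum_k\E\|d_k\|^s\le C\,\E\|\sum_kd_k\|^s$.
\end{definition}

The first lemma transfers this definition to stochastic integrals. It is the
only place where the geometry of $X$ enters. Part (i) is the usual compensation
formula, and (ii) is due to Brze\'zniak and Hausenblas \cite{BrH}.

\begin{lemma}\label{lem:basic}
Let $H$ be admissible.
\begin{enumerate}[\rm(i)]
\item $\E\int\|H\|^r\dd N=\E\int\|H\|^r\dd\mu$ for all $r>0$. In particular,
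$\E I^*(H)\le2\,\E\int\|H\|\dd\mu$.
\item If $X$ has martingale type $s$, then
$\E I^*(H)^s\lesssim\E\int\|H\|^s\dd\mu$.
\item If $X$ has martingale cotype $s$, then
$\E\int\|H\|^s\dd\mu\lesssim\E\|I_\infty(H)\|^s$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) it suffices to take $r=1$, since $\|H\|^r$ is admissible; the second
assertion then comes from \eqref{eq:pathwise}.

Let $H$ first be simple. List the cells $(t_i,t_{i+1}]\times A_j$ in
lexicographic order as $C_1,\dots,C_n$, let $y_k$ be the value of $H$ on $C_k$,
and put $\xi_k=\tilde N(C_k)$. If $C_k=(t_i,t_{i+1}]\times A_j$, then $y_k$ is
measurable with respect to $\cG_k=\sigma(\cF_{t_i},\xi_1,\dots,\xi_{k-1})$ and
$\xi_k$ is independent of $\cG_k$. This gives (i). It also shows that
$d_k=y_k\xi_k$ is a martingale difference sequence, with sum $I_\infty(H)$ and
$\E\|d_k\|^s=\E\|y_k\|^s\,\E|\xi_k|^s$. Now $\E|\xi_k|\le2\mu(C_k)$ and
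$\E\xi_k^2=\mu(C_k)$, so by the log-convexity of moments
\[
\E|\xi_k|^s\le2^{2-s}\mu(C_k)\quad(1\le s\le2),\qquad
\E|\xi_k|^s\ge2^{2-s}\mu(C_k)\quad(s\ge2).
\]
Hence (iii) follows from the definition of cotype, and (ii) from the definition
of type and Doob's inequality.

For general $H$, recall that the sets $F\times(u,v]$ with $F\in\cF_u$ generate
the predictable $\sigma$-algebra. Hence there are uniformly bounded simple,
adapted $H_n$, supported in $S=(0,T]\times\bigcup_jA_j$, such that
$R_n=\int\|H_n-H\|\dd(N+\mu)$ tends to $0$ in $L^1(\Omega)$. The $R_n$ are
dominated by a multiple of $N(S)+\mu(S)$, so $R_n\to0$ in $L^s(\Omega)$ as well.
By \eqref{eq:pathwise}, all three assertions pass to the limit.
\end{proof}

We equip intersections and sums with the norms
\begin{align*}
\|\phi\|_{\cD^p_{s,X}\cap\cD^p_{p,X}}
&=\max\big\{\|\phi\|_{\cD^p_{s,X}},\|\phi\|_{\cD^p_{p,X}}\big\},\\
\|\phi\|_{\cD^p_{s,X}+\cD^p_{p,X}}
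&=\inf_{\phi=\phi_1+\phi_2}
\big(\|\phi_1\|_{\cD^p_{s,X}}+\|\phi_2\|_{\cD^p_{p,X}}\big),
\end{align*}
where $\|\phi\|_{\cD^p_{q,X}}^p=\E(\int\|\phi\|^q\dd\mu)^{p/q}$ and no
adaptedness is required of $\phi_1,\phi_2$.

The second lemma expresses the sum norm through the functional $\Theta$ of
\eqref{eq:Theta}. Its proof is pathwise. Note that $\psi$ is increasing and that
\begin{equation}\label{eq:psi}
\min\{1,x\}^s\le\psi(x),\qquad\psi(x+y)\le2^s\big(\psi(x)+\psi(y)\big)
\qquad(x,y\ge0).
\end{equation}
Moreover, for $1<p<s$,
\begin{equation}\label{eq:mellin}
\int_0^\infty\psi(x/\la)\la^{p-1}\dd\la=\Big(\frac1{p-1}+\frac1{s-p}\Big)x^p,
\end{equation}
where the two terms come from $\la<x$ and $\la>x$, respectively.

\begin{lemma}\label{lem:sum}
Let $X$ be a Banach space and $1<p<s<\infty$. For every simple, adapted $\phi$,
\[
\int_0^\infty\E\Theta(\phi/\la)\,\la^{p-1}\dd\la
\eqsim_{p,s}\|\phi\|^p_{\cD^p_{s,X}+\cD^p_{p,X}}.
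\]
\end{lemma}

\begin{proof}
Let $\phi=\phi_1+\phi_2$ be any decomposition. By \eqref{eq:psi} and
$\psi(x)\le x^s$,
\[
2^{-s}\Theta(\phi/\la)\le\psi\big(\|\phi_1\|_{L^s(\mu;X)}/\la\big)
+\int\psi(\|\phi_2\|/\la)\dd\mu .
\]
Integrating by means of \eqref{eq:mellin} and taking expectations proves
`$\lesssim$'.

Conversely, define the random variable $\rho$ by
$\int\psi(\|\phi\|/\rho)\dd\mu=1$, with $\rho=0$ if $\phi$ vanishes $\mu$-almost
everywhere. Then $\Theta(\phi/\la)$ equals $1$ for $\la<\rho$ and
$\int\psi(\|\phi\|/\la)\dd\mu$ for $\la>\rho$. Put
$\phi_1=\phi\one_{\{\|\phi\|\le\rho\}}$ and $\phi_2=\phi-\phi_1$. The definition
of $\rho$ gives $\|\phi_1\|_{L^s(\mu;X)}\le\rho$, and therefore
\begin{align*}
\int_0^\infty\Theta(\phi/\la)\la^{p-1}\dd\la
&\ge\frac{\rho^p}p+\int_{\{\|\phi\|>\rho\}}\int_{\|\phi\|}^\infty
\psi(\|\phi\|/\la)\la^{p-1}\dd\la\dd\mu\\
&\ge\frac1p\|\phi_1\|_{L^s(\mu;X)}^p+\frac1{s-p}\|\phi_2\|_{L^p(\mu;X)}^p .
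\end{align*}
Taking expectations proves `$\gtrsim$'.
\end{proof}

\subsection{Upper bounds}

\begin{theorem}[Upper bounds under martingale type]\label{thm:type}
Let $X$ have martingale type $s\in(1,2]$. For every simple, adapted $X$-valued
process $\phi$ and every $B\in\cJ$,
\[
\Big(\E\sup_{t>0}\Big\|\int_{(0,t]\times B}\phi\dd\tilde N\Big\|^p\Big)^{\frac1p}
\lesssim_{p,s,X}
\begin{cases}
\|\phi\one_B\|_{\cD^p_{s,X}\cap\cD^p_{p,X}}, & s\le p<\infty,\\
\|\phi\one_B\|_{\cD^p_{s,X}+\cD^p_{p,X}}, & 1<p\le s.
\end{cases}
\]
\end{theorem}

\begin{proof}
Replacing $\phi$ by $\phi\one_B$, we take $B=J$. Write $M_t=I_t(\phi)$ and
$M^*=I^*(\phi)$. For $p=s$ both norms are that of $\cD^s_{s,X}$, and the claim
is Lemma~\ref{lem:basic}(ii).

\smallskip
\emph{The case $p>s$.} Let $D=\sup_t\|\Delta M_t\|$ and
$\tau=\inf\{t:\|M_t\|>\la\}$, so that $\{\tau<\infty\}=\{M^*>\la\}$. If
$M^*>3\la$ and $D\le\la$, then $\|M_\tau\|\le2\la$, and hence
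$I^*(\phi\one_{(\tau,\infty)})>\la$. By Chebyshev's inequality and
Lemma~\ref{lem:basic}(ii),
\[
\P(M^*>3\la)\lesssim\P(D>\la)
+\la^{-s}\,\E\Big(\one_{\{M^*>\la\}}\int\|\phi\|^s\dd\mu\Big).
\]
Integration against $\la^{p-1}\dd\la$ gives
\[
\E(M^*)^p\lesssim\E D^p+\E\Big((M^*)^{p-s}\int\|\phi\|^s\dd\mu\Big).
\]
By \eqref{eq:jumps} and Lemma~\ref{lem:basic}(i), the first term is at most
$\E\int\|\phi\|^p\dd N=\|\phi\|^p_{\cD^p_{p,X}}$. By H\"older's inequality, the
second is at most $(\E(M^*)^p)^{1-s/p}\|\phi\|^s_{\cD^p_{s,X}}$. Since
$\E(M^*)^p<\infty$, Young's inequality finishes this case.

\smallskip
\emph{The case $p<s$.} Let $\tau$ be the first time at which the continuous
process $t\mapsto\int_{(0,t]\times J}\psi(\|\phi\|)\dd\mu$ exceeds $1$. Split
$\phi\one_{(0,\tau]}=H'+H''$, where
$H'=\phi\one_{(0,\tau]}\one_{\{\|\phi\|\le1\}}$. Then
\[
\one_{\{\tau<\infty\}}\le\Theta(\phi),\qquad
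\int\|H'\|^s\dd\mu+\int\|H''\|\dd\mu=\Theta(\phi).
\]
On $\{\tau=\infty\}$ we have $M^*\le I^*(H')+I^*(H'')$. Chebyshev's inequality
and Lemma~\ref{lem:basic}(i),(ii) therefore give
\[
\P(M^*>2)\le\P(\tau<\infty)+\E I^*(H')^s+\E I^*(H'')\lesssim\E\Theta(\phi).
\]
Apply this to $\phi/\la$, integrate against $\la^{p-1}\dd\la$, and use
Lemma~\ref{lem:sum}.
\end{proof}

Inequalities of this kind go back to Novikov \cite{Nov}. Marinelli and R\"ockner
\cite{MR} survey their proofs in Hilbert spaces, and Hausenblas \cite{Hau}
treated martingale type $s$ with $p=s^n$. Our argument for $p>s$ is a variant of
the good-$\la$ method of \cite{BG,Bur}. It arrives at the same inequality, and
ends with the same absorption step, as the proofs by It\^o's formula
(cf.\ \cite{MR,ZBL}), but it needs no smooth norm. For $p<s$ we apply Lenglart's
stopping argument \cite{Len} to small and large jumps together. The approach of
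\cite{ZBL} bounds the integral by the norms of $\cD^p_{s,X}$ and $\cD^p_{p,X}$
separately. To obtain the sum norm from such bounds one still has to make the
decomposition adapted, which is done in \cite{DMN} with Stein's inequality.

\subsection{Lower bounds}

\begin{theorem}[Lower bounds under martingale cotype]\label{thm:cotype}
Let $X$ have martingale cotype $s\in[2,\infty)$. For every simple, adapted
$X$-valued process $\phi$ and every $B\in\cJ$,
\[
\Big(\E\Big\|\int_{\R_+\times B}\phi\dd\tilde N\Big\|^p\Big)^{\frac1p}
\gtrsim_{p,s,X}
\begin{cases}
\|\phi\one_B\|_{\cD^p_{s,X}\cap\cD^p_{p,X}}, & s\le p<\infty,\\
\|\phi\one_B\|_{\cD^p_{s,X}+\cD^p_{p,X}}, & 1<p\le s.
\end{cases}
\]
\end{theorem}

\begin{proof}
Again we take $B=J$ and write $M_t=I_t(\phi)$ and $M^*=I^*(\phi)$. The case
$p=s$ is Lemma~\ref{lem:basic}(iii). In the other cases, by Doob's inequality,
it suffices to bound the $p$-th power of the norm of $\phi$ by $\E(M^*)^p$.

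\smallskip
\emph{The case $p>s$.} Put $Q_t=\int_{(0,t]\times J}\|\phi\|^s\dd(N+\mu)$,
$Q=Q_\infty$ and $r=p/s>1$. By \eqref{eq:jumps}, $\int\|\phi\|^p\dd N\le Q^r$.
In view of Lemma~\ref{lem:basic}(i), $\E Q^r$ thus dominates both
$\|\phi\|^p_{\cD^p_{p,X}}$ and $\|\phi\|^p_{\cD^p_{s,X}}$.

Let $\tau=\inf\{t:Q_t>\la\}$, so that $\{\tau<\infty\}=\{Q>\la\}$. As
$Q_{\tau-}\le\la$,
\[
(Q-\la)^+\le\one_{\{\tau<\infty\}}\|\Delta M_\tau\|^s
+\int\|\phi\|^s\one_{(\tau,\infty)}\dd(N+\mu).
\]
By Lemma~\ref{lem:basic}(i),(iii), the expectation of the last integral is
$\lesssim\E\|M_\infty-M_\tau\|^s$. Increments of $M$ have norm at most $2M^*$,
so
\[
\E(Q-\la)^+\lesssim\E\big((M^*)^s\one_{\{Q>\la\}}\big).
\]
Integration against $\la^{r-2}\dd\la$ and H\"older's inequality give
\[
\E Q^r\lesssim\E\big((M^*)^sQ^{r-1}\big)
\le\big(\E(M^*)^p\big)^{\frac1r}(\E Q^r)^{1-\frac1r}.
\]
Since $\E Q^r<\infty$, we obtain $\E Q^r\lesssim\E(M^*)^p$.

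\smallskip
\emph{The case $p<s$.} Split $\phi=\phi'+\phi''$ with
$\phi'=\phi\one_{\{\|\phi\|\le1\}}$, and put
\[
V_t=\int_{(0,t]\times J}\|\phi''\|\dd\mu,\qquad
\tau=\inf\big\{t:\|M_t\|+V_t>\tfrac12\big\}.
\]
Before $\tau$ the jumps of $M$ have norm at most $1$, so $N$ does not charge
$\{\phi''\ne0\}$ before $\tau$. This has two consequences.

First, the sum $\int\|\phi''\|\one_{(0,\tau]}\dd N$ has at most one non-zero
term, which lies in $(1,2M^*]$. By Lemma~\ref{lem:basic}(i),
\begin{equation}\label{eq:V}
\E V_\tau\le\E\psi(2M^*)\lesssim\E\psi(M^*).
\end{equation}

Second, for $t<\tau$ we have
$I_t(\phi')=M_t+\int_{(0,t]\times J}\phi''\dd\mu$, whence
$\|I_t(\phi')\|\le\|M_t\|+V_t\le\frac12$. Let $Z=\min\{1,M^*+V_\tau\}$. If
$\tau=\infty$, then $\|I_\tau(\phi')\|\le Z$. If $\tau<\infty$, then
$Z\ge\frac12$, and $\|I_\tau(\phi')\|\le\frac32$ because the jumps of $I(\phi')$
have norm at most $1$. In either case
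\begin{equation}\label{eq:Z}
\one_{\{\tau<\infty\}}\le(2Z)^s,\qquad\|I_\tau(\phi')\|\le3Z.
\end{equation}

By the definition of $\Theta$,
\[
\Theta(\phi)\le\one_{\{\tau<\infty\}}
+\int\|\phi'\|^s\one_{(0,\tau]}\dd\mu+V_\tau .
\]
Take expectations and use Lemma~\ref{lem:basic}(iii) and \eqref{eq:Z} to get
$\E\Theta(\phi)\lesssim\E Z^s+\E V_\tau$. By \eqref{eq:psi} we have
$Z^s\lesssim\psi(M^*)+V_\tau$, so \eqref{eq:V} yields
\[
\E\Theta(\phi)\lesssim\E\psi(M^*).
\]
Apply this to $\phi/\la$, integrate against $\la^{p-1}\dd\la$, and use
Lemma~\ref{lem:sum} on the left and \eqref{eq:mellin} on the right.
\end{proof}

The argument for $p>s$ is that of the Garsia--Neveu lemma \cite{Gar,LLP},
applied to the sum of the $s$-variation of the jumps of $M$ and its compensator.
For $p<s$, the lower bound is obtained in \cite{DMN}, and for Hilbert spaces in
\cite{MR}, by dualizing the upper bound. The proof above uses neither $X^*$ nor
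Theorem~\ref{thm:type}.

A Hilbert space has martingale type $2$ and martingale cotype $2$, with constant
$1$. The two theorems thus also give the two-sided estimate of
\cite[Corollary 2.14]{DMN}.

\begin{corollary}
If $X$ is a Hilbert space, then for every simple, adapted $X$-valued process
$\phi$ and every $B\in\cJ$,
\[
\Big(\E\sup_{t>0}\Big\|\int_{(0,t]\times B}\phi\dd\tilde N\Big\|^p\Big)^{\frac1p}
\eqsim_p
\begin{cases}
\|\phi\one_B\|_{\cD^p_{2,X}\cap\cD^p_{p,X}}, & 2\le p<\infty,\\
\|\phi\one_B\|_{\cD^p_{2,X}+\cD^p_{p,X}}, & 1<p\le2.
\end{cases}
\]
\end{corollary}

\end{document}
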